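\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{fact}[lem]{Fact}
\newtheorem{disc}[lem]{Remark}
\newtheorem{convention}[lem]{Convention}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}
\newcommand{\comp}[1]{\widehat{#1}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbq}{\mathbb{Q}}
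\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{\mathfrak{c}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title[Gruson's formula for analytic local rings]{Gruson's formula for analytic local rings is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be the local ring of an irreducible complex analytic germ of dimension $n$, let $Q$ be its field of fractions, and write $2^{\aleph_0}=\aleph_t$. The analytic version of a conjecture of Gruson predicts that $\Ext^i_R(Q,R)$ is non-zero exactly when $i=\min\{n,t+1\}$. We prove this when $n\leq 2$ and when $t=1$. For $n\geq 3$ we show that it is independent of ZFC, and that cardinal arithmetic does not decide it: it holds in the Cohen models and fails in the side-by-side Sacks models with the same continuum function. The failure comes from an explicit compatible family of divergent series on hypersurfaces that cannot be glued.
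\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper $\OO_n=\bbc\{x_1,\ldots,x_n\}$ is the ring of convergent power series, and an \emph{analytic domain} is a quotient of some $\OO_m$ by a non-maximal prime ideal. The field of fractions of a domain $R$ is written $Q$. We define the ordinal $t$ by $\cc=2^{\aleph_0}=\aleph_t$.

Our subject is the problem of finding the degrees $i$ in which $\Ext^i_R(Q,R)\neq 0$, for a noetherian domain $R$. Sather-Wagstaff and Totushek~\cite[Section 2]{SWT} point out that it is hard in general even to decide whether there is such a degree. For polynomial rings, an answer is predicted by a conjecture of Gruson, recorded in~\cite{Thorup}.

\begin{conj}\label{conj:gruson}
If $k$ is a field of cardinality $\aleph_s$ and $R=k[x_1,\ldots,x_n]$, then $\Ext^i_R(Q,R)\neq 0$ if and only if $i=\min\{n,s+1\}$.
\end{conj}

The number $\min\{n,s+1\}$ is the projective dimension of $Q$, by work of Osofsky~\cite{Osofsky}. Part~(a) of the following result is due to Gruson~\cite{Gruson} for $n=2$ and to Thorup~\cite{Thorup} in general. Part~(b) is due to Nakamura~\cite{Nakamura}.

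\begin{thm}\label{thm:known}
Let $k$ be a field, and set $R=k[x_1,\ldots,x_n]$.
\begin{enumerate}[\rm(a)]
\item If $k$ is uncountable and $n\geq 2$, then $\Ext^1_R(Q,R)=0$.
\item One has $\Ext^i_R(Q,R)\neq 0$ for some $i$.
\end{enumerate}
In particular, Conjecture~\ref{conj:gruson} holds if $n\leq 2$ or $|k|\leq\aleph_1$.
\end{thm}

For rings of power series, the answer depends on convergence.

\begin{ex}\label{ex:dim1}
If $R=\bbc[\![x_1,\ldots,x_n]\!]$ with $n\geq 1$, then Matlis duality gives $\Ext^i_R(Q,R)=0$ for all $i$. If $R=\OO_1$, then $\comp R/R$ is torsion-free and divisible, and Lemma~\ref{lem:loc}\eqref{loc:b} below gives $\Ext^1_R(Q,R)\cong\Hom_R(Q,\comp R/R)\cong\comp R/R\neq 0$.
\end{ex}

Thus in one variable the convergent series behave like the polynomials. We consider the question in all dimensions.

\begin{question}\label{qst}
Let $R$ be an analytic domain of dimension $n$. Does $R$ satisfy \emph{Gruson's formula}, that is, is $\Ext^i_R(Q,R)$ non-zero exactly when $i=\min\{n,t+1\}$?
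\end{question}

We do not know of an earlier statement of this case of the problem, or of earlier results on it for $n\geq 2$. Our first result gives the cases with a positive answer.

\begin{thm}\label{thm:zfc}
Let $R$ be an analytic domain of dimension $n$.
\begin{enumerate}[\rm(a)]
\item If $n\geq 2$, then $\Ext^1_R(Q,R)=0$.
\item If $n\leq 2$ or $\cc=\aleph_1$, then $R$ satisfies Gruson's formula.
\end{enumerate}
\end{thm}

Our main theorem settles Question~\ref{qst} for $n\geq 3$: it cannot be decided in ZFC, provided ZFC is consistent.

\begin{thm}\label{thm:main}
Let $V$ be a model of ZFC and the generalized continuum hypothesis, and let $\kappa\geq\aleph_2$ be a regular cardinal of $V$.
\begin{enumerate}[\rm(a)]
\item\label{main:a} In the extension of $V$ by $\kappa$ Cohen reals, every analytic domain satisfies Gruson's formula.
\item\label{main:b} In the extension of $V$ by the countable support product of $\kappa$ copies of Sacks forcing, every analytic domain $R$ of dimension at least $3$ has $\Ext^2_R(Q,R)\neq 0$, so none of them satisfies Gruson's formula. If $\kappa=\aleph_2$, then for these rings $\Ext^i_R(Q,R)\neq 0$ exactly when $i\in\{2,3\}$.
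\end{enumerate}
\end{thm}

Both extensions have the same cardinals as $V$. In both, $2^\lambda=\kappa$ for $\aleph_0\leq\lambda<\kappa$ and $2^\lambda=\lambda^+$ for $\lambda\geq\kappa$; see~\cite{BJ,Baumgartner}. So, unlike the projective dimension of $Q$, the vanishing of $\Ext^2_{\OO_3}(Q,\OO_3)$ is not determined by cardinal arithmetic.

The methods have two kinds of precedent. Convergence of a formal series along lines was studied by Hartogs~\cite{Hartogs} and Lelong~\cite{Lelong}. Theorem~\ref{thm:zfc}(a) is a quick consequence of such a result, and Proposition~\ref{prop:frames} is a version of it in higher cohomological degrees. In set theory, there is a similar dichotomy for the derived limits of an inverse system that occurs in strong homology. Its first derived limit is non-zero when the dominating number is $\aleph_1$, by Dow, Simon, and Vaughan~\cite{DSV}, while adding enough Cohen reals kills the derived limits, by Kamo~\cite{Kamo} in degree one and by Bergfalk, Hru\v s\'ak, and Lambie-Hanson~\cite{BHL} in all degrees. We do not use these set-theoretic theorems, and we do not treat Conjecture~\ref{conj:gruson} itself.

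The paper is arranged as follows. Section~\ref{sec:back} collects the estimates and the homological lemmas that we need. Section~\ref{sec:zfc} proves a non-vanishing criterion and Theorem~\ref{thm:zfc}. Section~\ref{sec:cohen} treats the Cohen model. Section~\ref{sec:explicit} constructs a non-zero class in degree two and completes the proof of Theorem~\ref{thm:main}.

\section{Background Material}\label{sec:back}

We refer to~\cite{GR} for analytic local rings, including the Weierstrass theorems and Noether normalization, and to~\cite{BJ,Blass} for set theory.

\begin{convention}\label{conv}
Complexes are indexed cohomologically. For a series $h=\sum_\mu h_\mu x^\mu$ and $r>0$, set $\|h\|_r=\sum_\mu|h_\mu|r^{|\mu|}$ and $\|h\|=\|h\|_1$. These norms are submultiplicative. For an integer $d$, the homogeneous component of $h$ of degree $d$ is $h_d$, and $\ini(h)$ is the first non-zero component.

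A sequence of polynomials $(g_d)_{d\geq 0}$ is \emph{moderate} if there is an integer $N$ with $\|g_d\|\leq N^{d+1}$ for all $d$. A formal series converges if and only if its sequence of homogeneous components is moderate.

Multiplicative subsets of a domain never contain $0$.
\end{convention}

\begin{lem}\label{lem:lagrange}
Let $B\subseteq\bbc$ be dense in some open disc. There is a constant $L$ such that, for each $d\geq 0$, there are distinct points $b_0,\ldots,b_d\in B$ whose Lagrange interpolation polynomials $\lambda_0,\ldots,\lambda_d$ satisfy $\sum_l\|\lambda_l\|\leq L^{d+1}$.
\end{lem}

\begin{proof}
Let the disc contain the circle $|z-z_0|=\rho$, and let $\zeta$ be a primitive $(d+1)$st root of unity. The points $z_0+\rho\zeta^l$ have Lagrange polynomials
$$\lambda_l(z)=\frac1{d+1}\sum_{e=0}^d\zeta^{-le}\Big(\frac{z-z_0}{\rho}\Big)^e.$$
With $q=(1+|z_0|)/\rho$ we get $\sum_l\|\lambda_l\|\leq\sum_{e=0}^d q^e<(1+q)^{d+1}$. This strict inequality survives a small perturbation of the points, so we can move them into $B$.
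\end{proof}

The next lemma is classical; see~\cite{Hartogs,Lelong}.

\begin{lem}\label{lem:hartogs}
\begin{enumerate}[\rm(a)]
\item\label{har:a} Let $g_d\in\bbc[z,y_1,\ldots,y_m]$ have degree at most $d$ in $z$. If $(g_d|_{z=c})_d$ is moderate for each $c$ in a non-meager set $B\subseteq\bbc$, then $(g_d)_d$ is moderate.
\item\label{har:b} If $g\in\bbc[\![x_1,\ldots,x_n]\!]$ diverges, then there is $v\in\bbc^n$ with $\max_i|v_i|=1$ such that $g(\tau v)\in\bbc[\![\tau]\!]$ diverges.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{har:a} For some $N$, the set of $c\in B$ such that $\|g_d|_{z=c}\|\leq N^{d+1}$ for all $d$ is dense in a disc. Interpolating at the points from Lemma~\ref{lem:lagrange} gives $\|g_d\|\leq(LN)^{d+1}$.

\eqref{har:b} Otherwise, by homogeneity, $(g_d(v))_d$ is moderate for all $v\in\bbc^n$. Applying part~\eqref{har:a} to one variable at a time shows that $(g_d)_d$ is moderate.
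\end{proof}

\begin{fact}\label{fact:lim}
Let $X$ be the direct limit of a direct system of modules $(X_\lambda)_{\lambda\in\Lambda}$.
\begin{enumerate}[\rm(a)]
\item\label{lim:a} If each $X_\lambda$ is projective and $|\Lambda|\leq\aleph_j$ with $j$ finite, then $\pd X\leq j+1$; see~\cite{Osofsky2}.
\item\label{lim:b} If $\Ext^i(X_\lambda,Y)=0$ for all $\lambda$ and all $i<q$, then $\Ext^i(X,Y)=0$ for $i<q$ and $\Ext^q(X,Y)\cong\varprojlim\Ext^q(X_\lambda,Y)$. This follows from the spectral sequence in~\cite[Th\'eor\`eme 4.2]{Jensen}.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:loc}
Set $R=\OO_n$. Let $S\subseteq R$ be a multiplicative subset containing a non-unit, and set $F=S^{-1}R$.
\begin{enumerate}[\rm(a)]
\item\label{loc:a} If $X$ is a product of modules, each annihilated by some element of $S$, then $\Ext^i_R(F,X)=0$ for all $i$.
\item\label{loc:b} If $M$ is finitely generated, then $\Hom_R(F,M)=0$, and for $i\geq 0$ one has $\Ext^{i+1}_R(F,M)\cong\Ext^i_R(F,\comp M/M)$.
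\item\label{loc:c} If $\Ext^i_R(F,X)=0$ for $i\leq j$, then $\Ext^i_R(T^{-1}R,X)=0$ for $i\leq j$ and every multiplicative subset $T\supseteq S$.
\item\label{loc:d} If $|S|\leq\aleph_j$ with $j$ finite, then $\pd_RF\leq j+1$, and $|\Ext^i_R(F,R)|\leq 2^{\aleph_j}$ for all $i$.
\item\label{loc:e} The map $\Ext^n_R(Q,R)\to\Ext^n_R(F,R)$ is onto, and $\Ext^i_R(Q,R)=0$ for $i>\min\{n,t+1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{loc:a} The functor $\Ext^i_R(F,-)$ preserves products, and elements of $S$ act invertibly on its values.

\eqref{loc:b} Let $E$ be the injective hull of the residue field, and set $M'=\Hom_R(M,E)$. Then $\comp M\cong\Hom_R(M',E)$, and $F\otimes_RM'=0$ because $S$ contains a non-unit. Hence $\Ext^i_R(F,\comp M)\cong\Hom_R(\Tor_i^R(F,M'),E)=0$ for all $i$. Now use the sequence $0\to M\to\comp M\to\comp M/M\to 0$.

\eqref{loc:c} We have $\RHom_R(T^{-1}R,X)\simeq\RHom_R(T^{-1}R,\RHom_R(F,X))$, since $F$ is flat and $T^{-1}R\otimes_RF\cong T^{-1}R$.

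\eqref{loc:d} The module $F$ is the directed union of the free modules $s^{-1}R$, so Fact~\ref{fact:lim}\eqref{lim:a} applies. Since $R$ is noetherian, $F$ has a resolution by free modules of rank at most $\aleph_j$. Thus the Ext-modules have at most $\cc^{\aleph_j}=2^{\aleph_j}$ elements.

\eqref{loc:e} The ring $R$ has global dimension $n$ and cardinality $\aleph_t$. When $t$ is finite, apply part~\eqref{loc:d} to $Q$.
\end{proof}

The next lemma reduces Question~\ref{qst} to the rings $\OO_n$.

\begin{lem}\label{lem:reduce}
If $R$ is an analytic domain of dimension $n$, then $\Ext^i_R(Q,R)$ vanishes if and only if the corresponding module for $\OO_n$ vanishes.
\end{lem}

\begin{proof}
The ring $R$ is module-finite over a subring $A\cong\OO_n$. Let $Q_A$ be the field of fractions of $A$, so that $Q\cong Q_A\otimes_AR$. There is an embedding $A^e\to R$ with $e\geq 1$ whose cokernel is annihilated by a non-zero element of $A$. Lemma~\ref{lem:loc}\eqref{loc:a} gives $\Ext^i_R(Q,R)\cong\Ext^i_A(Q_A,R)\cong\Ext^i_A(Q_A,A)^e$.
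\end{proof}

To detect non-zero Ext-modules we move a Koszul complex through a Hom-complex, as in Anderson and Sather-Wagstaff~\cite[Lemma 3.1]{AS}.

\begin{lem}\label{lem:koszul}
Let $R$, $S$, and $F$ be as in Lemma~\ref{lem:loc}. Assume that there is a line through the origin on which no element of $S$ vanishes identically. Then $\Ext^i_R(F,R)\neq 0$ for some $i$. Such a line exists if $|S|<\cc$.
\end{lem}

\begin{proof}
Let $K$ be the Koszul complex on $n-1$ linear forms that define the line. It is a finite free resolution of a ring $R'\cong\OO_1$. The image of $S$ in $R'$ avoids $0$ and contains a non-unit, so $F\otimes_RR'$ is the field of fractions $Q'$ of $R'$. Therefore
$$K\otimes_R\RHom_R(F,R)\simeq\RHom_R(F,K)\simeq\RHom_{R'}(Q',R').$$
The last complex has non-zero cohomology by Example~\ref{ex:dim1}, hence so does $\RHom_R(F,R)$.

If $|S|<\cc$, then the coefficients of the elements of $S$ generate a field of cardinality less than $\cc$. Take the line through a point whose coordinates are algebraically independent over this field.
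\end{proof}

\section{Proof of Theorem~\ref{thm:zfc}}\label{sec:zfc}

Both vanishing and non-vanishing will be deduced from the existence of small localizations with no Ext in low degrees.

\begin{defn}\label{defn:H}
For an integer $j\geq 0$, let $\mathrm H(j)$ be the following statement: for each $n>j$ there is a multiplicative subset $S\subseteq\OO_n$ with $|S|\leq\aleph_j$ such that $\Ext^i_{\OO_n}(S^{-1}\OO_n,\OO_n)=0$ for all $i\leq j$.
\end{defn}

Such a set $S$ must contain a non-unit. The powers of $x_1$ show that $\mathrm H(0)$ holds.

\begin{lem}\label{lem:pencil}
Set $R=\OO_n$ with $n\geq 2$. Let $B\subseteq\bbc$ be non-meager, and let $S$ be generated by the forms $x_1-cx_2$ with $c\in B$. Then $\Ext^i_R(S^{-1}R,R)=0$ for $i\leq 1$. In particular, $\mathrm H(1)$ holds if there is a non-meager set of cardinality $\aleph_1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:loc}\eqref{loc:b}, it suffices to show that each homomorphism $S^{-1}R\to\comp R/R$ is zero. Let $g\in\comp R$ represent an element of its image. Then $g\in R+(x_1-cx_2)\comp R$ for each $c\in B$, so $g(cx_2,x_2,\ldots,x_n)$ converges. By Lemma~\ref{lem:hartogs}\eqref{har:a}, the polynomials $g_d(zx_2,x_2,\ldots,x_n)$ form a moderate sequence. They have the same norms as the $g_d$, so $g\in R$.
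\end{proof}

\begin{prop}\label{prop:nonzero}
Set $R=\OO_n$ with $n\geq 1$.
\begin{enumerate}[\rm(a)]
\item\label{nz:a} If $n\leq t$ and $\mathrm H(n-1)$ holds, then $\Ext^n_R(Q,R)\neq 0$.
\item\label{nz:b} If $n>t$ and $\mathrm H(t-1)$ holds and $2^{\aleph_{t-1}}<2^{\cc}$, then $\Ext^{t+1}_R(Q,R)\neq 0$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{nz:a} Let $S\subseteq R$ be given by $\mathrm H(n-1)$. Then $\Ext^i_R(S^{-1}R,R)=0$ for $i\neq n$. Since $|S|<\cc$, Lemma~\ref{lem:koszul} shows that $\Ext^n_R(S^{-1}R,R)\neq 0$. Apply Lemma~\ref{lem:loc}\eqref{loc:e}.

\eqref{nz:b} Each $\sigma\in\operatorname{GL}_n(\bbq)$ gives a system of linear coordinates. Let $A_\sigma\subseteq R$ be the ring of convergent series in the first $n-1$ of them. As $n-1>t-1$, the statement $\mathrm H(t-1)$ provides a subset $S_\sigma\subseteq A_\sigma$. Let $T_0\subseteq R$ be the multiplicative set generated by all the $S_\sigma$, so that $|T_0|\leq\aleph_{t-1}$.

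Let $(\pi_\alpha)_{\alpha<\cc}$ list, once each up to units, the prime elements of $R$ that divide no element of $T_0$. We can take $\cc$ many of them to be linear forms. For $\alpha\leq\cc$, let $T_\alpha$ be generated by $T_0$ and the $\pi_\beta$ with $\beta<\alpha$, and set $F_\alpha=T_\alpha^{-1}R$. Then $F_\cc=Q$, and $|T_\alpha|\leq\aleph_{t-1}$ for $\alpha<\cc$.

Claim 1: For $\alpha<\cc$ we have $\Ext^i_R(F_\alpha/\pi_\alpha F_\alpha,R)=0$ when $i\neq t+1$. If $\pi_\alpha$ is linear, then this module is non-zero for $i=t+1$.

Set $R'=R/\pi_\alpha R$. The only cohomology of $\RHom_R(R',R)$ is $R'$, in degree $1$. Since $F_\alpha$ is flat, adjointness gives
$$\Ext^{i+1}_R(F_\alpha/\pi_\alpha F_\alpha,R)\cong\Ext^i_R(F_\alpha,R')$$
for all integers $i$. The right-hand side vanishes for $i>t$ by Lemma~\ref{lem:loc}\eqref{loc:d}. The form $\ini(\pi_\alpha)$ is non-zero at some rational point, so Weierstrass division shows that $R'$ is a finite free $A_\sigma$-module for some $\sigma$. For $i<t$ it follows that
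$$\Ext^i_R(S_\sigma^{-1}R,R')\cong\Ext^i_{A_\sigma}(S_\sigma^{-1}A_\sigma,R')=0,$$
and so $\Ext^i_R(F_\alpha,R')=0$ by Lemma~\ref{lem:loc}\eqref{loc:c}. If $\pi_\alpha$ is linear, then $R'\cong\OO_{n-1}$. The image of $T_\alpha$ in $R'$ avoids $0$, contains a non-unit, and has fewer than $\cc$ elements. By Lemma~\ref{lem:koszul}, one of the modules $\Ext^i_R(F_\alpha,R')\cong\Ext^i_{R'}(T_\alpha^{-1}R',R')$ is non-zero. This proves the claim.

Claim 2: We have $|\Ext^{t+1}_R(Q/F_0,R)|\geq 2^\cc$.

Insert the modules $\pi_\alpha^{-e}F_\alpha$, for $e\geq 1$, between $F_\alpha$ and $F_{\alpha+1}$. This gives a continuous well-ordered chain $(X_\xi)$ from $0$ to $Q/F_0$ in which every factor $X_{\xi+1}/X_\xi$ has the form $F_\alpha/\pi_\alpha F_\alpha$, and every $\alpha$ occurs. Set $H_\xi=\Ext^{t+1}_R(X_\xi,R)$. By transfinite induction, Claim~1 and Fact~\ref{fact:lim}\eqref{lim:b} show that $\Ext^i_R(X_\xi,R)=0$ for $i\leq t$, and that $H_\xi\cong\varprojlim_{\eta<\xi}H_\eta$ when $\xi$ is a limit ordinal. They also give exact sequences
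$$0\to\Ext^{t+1}_R(X_{\xi+1}/X_\xi,R)\to H_{\xi+1}\to H_\xi\to 0.$$
So we can build a compatible family of elements of the $H_\xi$ by recursion, choosing an arbitrary lift at each successor step. At $\cc$ many steps there are at least two lifts. The claim follows.

To finish, consider the exact sequence
$$\Ext^t_R(F_0,R)\to\Ext^{t+1}_R(Q/F_0,R)\to\Ext^{t+1}_R(Q,R).$$
Its first term has at most $2^{\aleph_{t-1}}<2^\cc$ elements, by Lemma~\ref{lem:loc}\eqref{loc:d}. By Claim~2 the last term is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
By Lemma~\ref{lem:reduce} we may take $R=\OO_n$. Part~(a) follows from Lemma~\ref{lem:pencil} with $B=\bbc$ and Lemma~\ref{lem:loc}\eqref{loc:c}. In part~(b), all the required vanishing follows from part~(a) and Lemma~\ref{lem:loc}, and it remains to find the non-zero module.

For $n=1$, use Example~\ref{ex:dim1}. For $n=2$, let $S$ be as in Lemma~\ref{lem:pencil}. No element of $S$ vanishes on the line $x_2=0$, so Lemma~\ref{lem:koszul} forces $\Ext^2_R(S^{-1}R,R)\neq 0$. Then $\Ext^2_R(Q,R)\neq 0$ by Lemma~\ref{lem:loc}\eqref{loc:e}. For $t=1$ and $n\geq 2$, use Proposition~\ref{prop:nonzero}\eqref{nz:b}.
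\end{proof}

\section{Proof of Theorem~\ref{thm:main}\eqref{main:a}}\label{sec:cohen}

In this section $V$ is a model of ZFC and $\kappa$ is an uncountable cardinal. We add $\kappa$ Cohen reals in the form of a family $r=(r_\alpha)_{\alpha<\kappa}$ of complex numbers, generic for the finite support product of the posets of rational discs. We work in $V[r]$. For $\Sigma\subseteq\kappa$ in $V$, set $V_\Sigma=V[r|_\Sigma]$. We use the following standard properties; see~\cite{BJ}.

\begin{fact}\label{fact:cohen}
\begin{enumerate}[\rm(a)]
\item\label{co:a} Every infinite set of ordinals in $V[r]$ is contained in a set in $V$ of the same cardinality.
\item\label{co:b} Every sequence of complex numbers in $V_\Sigma$ has the form $\Phi(r|_E)$, where $E\subseteq\Sigma$ is a countable set in $V$ and $\Phi$ is a Borel function on $\bbc^E$ coded in $V$.
\item\label{co:c} If $E\subseteq\kappa$ is a countable set in $V$, then $r|_E$ lies in no meager Borel subset of $\bbc^E$ coded in $V$.
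\end{enumerate}
\end{fact}

We will show that a complex of restriction maps is exact below its top degree. In the induction, the many points at which we restrict a variable are traded for one generic point, and we keep track of the intermediate models in which the cochains lie.

\begin{defn}\label{defn:frame}
Fix integers $m\geq j\geq k\geq 0$ with $\aleph_j\leq\kappa$, and write $[j]=\{1,\ldots,j\}$. For $I\subseteq[j]$, let $X_I$ be the group of sequences $(g_d)_{d\geq 0}$, where $g_d$ is a complex polynomial in the variables $a_i$ with $i\in[m]\smallsetminus I$, of degree at most $d$ in each variable. Let $D_I$ be the quotient of $X_I$ by the moderate sequences, and let $D_I(\Sigma)\subseteq D_I$ be the image of $X_I\cap V_\Sigma$. For $i\in[j]\smallsetminus I$ and $c\in\bbc$, the substitution $a_i=c$ induces a map $D_I\to D_{I\cup\{i\}}$.

A \emph{frame} of type $(m,j,k)$ consists of ordinals $\alpha_{k+1},\ldots,\alpha_j$ and of sets $\Sigma_J\subseteq\kappa$ in $V$, one for each $J\subseteq[j]\smallsetminus[k]$, such that
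$$\Sigma_J\cap\Sigma_{J'}=\Sigma_{J\cap J'},\qquad\omega_k\subseteq\Sigma_\emptyset,\qquad\alpha_i\in\Sigma_{\{i\}}\smallsetminus\Sigma_\emptyset.$$
For $I\subseteq[j]$, let $C^I$ be the group of all functions
$$\prod_{i\in I\cap[k]}\omega_i\longrightarrow D_I(\Sigma_{I\smallsetminus[k]}).$$
For $i\notin I$ there is a map $C^I\to C^{I\cup\{i\}}$. If $i\leq k$, it substitutes $a_i=r_\alpha$, where $\alpha\in\omega_i$ is the new argument. If $i>k$, it substitutes $a_i=r_{\alpha_i}$. These maps commute, so with the usual signs they define the \emph{complex of the frame}
$$C=(0\to C^0\to C^1\to\cdots\to C^j\to 0),\qquad C^q=\bigoplus_{|I|=q}C^I.$$
\end{defn}

\begin{prop}\label{prop:frames}
The complex $C$ of a frame of type $(m,j,k)$ has $\HH^q(C)=0$ for all $q<j$.
\end{prop}

\begin{proof}
We use induction on $j$ and, for fixed $j$, on $k$. There is nothing to prove for $j=0$. For $j\geq 1$, set $p=k$ if $k\geq 1$, and $p=j$ if $k=0$.

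The terms $C^I$ with $p\notin I$ form a quotient complex $C'$ of $C$. The terms with $p\in I$ form, up to a shift by one, a product of copies of a complex $C''$. There is one copy for each $\alpha\in\omega_k$ if $k\geq 1$, and a single copy if $k=0$. After renumbering, $C'$ and $C''$ are complexes of frames with $j-1$ in place of $j$, in $m$ and $m-1$ variables respectively. (If $k=0$, the frame of $C''$ has the sets $\Sigma_{J\cup\{j\}}$.) By induction on $j$, their cohomology lies in degree $j-1$. By the long exact sequence, it remains to prove that the map
\begin{equation}\label{eq:inj}
\HH^{j-1}(C')\longrightarrow\prod\HH^{j-1}(C''),
\end{equation}
given by substituting for $a_p$, is injective. Let $w\in C^{[j]\smallsetminus\{p\}}$ represent an element of its kernel.

Case 1: $k=0$. Represent $w$ by a sequence in $X_{[j-1]}\cap V_{\Sigma_{[j-1]}}$, also written $w$. By assumption there are an integer $N$ and sequences $u_i\in X_{[j]\smallsetminus\{i\}}\cap V_{\Sigma_{[j]\smallsetminus\{i\}}}$, for $i<j$, such that
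$$\Big\|w_d|_{a_j=r_{\alpha_j}}-\sum_{i<j}u_{i,d}|_{a_i=r_{\alpha_i}}\Big\|\leq N^{d+1}\qquad\text{for all }d.$$
By Fact~\ref{fact:cohen}\eqref{co:b}, we can write $w=W(r|_E)$ and $u_i=U_i(r|_E)$. Here $E\in V$ is countable and contains $\alpha_1,\ldots,\alpha_j$, and the functions $W\colon\bbc^E\to X_{[j-1]}$ and $U_i\colon\bbc^E\to X_{[j]\smallsetminus\{i\}}$ are Borel and coded in $V$. Moreover, $W$ depends only on the coordinates in $\Sigma_{[j-1]}$, and $U_i$ only on those in $\Sigma_{[j]\smallsetminus\{i\}}$.

Set $E_1=E\cap\Sigma_{[j-1]}$ and $E_2=E\smallsetminus E_1$. Then $\alpha_i\in E_1$ for $i<j$. Also $\alpha_j\in E_2$, since $\Sigma_{[j-1]}\cap\Sigma_{\{j\}}=\Sigma_\emptyset$. Let $Z$ be the set of $(z,y)\in\bbc^{E_1}\times\bbc^{E_2}$ such that
\begin{equation}\label{eq:Z}
\Big\|W(z)_d|_{a_j=y_{\alpha_j}}-\sum_{i<j}U_i(z,y)_d|_{a_i=z_{\alpha_i}}\Big\|\leq N^{d+1}\qquad\text{for all }d.
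\end{equation}
This is a Borel set coded in $V$, and it contains $r|_E$. It differs from an open set by a meager Borel set, both coded in $V$. By Fact~\ref{fact:cohen}\eqref{co:c}, it is therefore comeager in a basic open set $O_1\times O_2$ that contains $r|_E$.

Now work in $V$. By the Kuratowski--Ulam theorem~\cite[8.41]{Kechris}, the set $Y$ of $y\in O_2$ such that $\{z\mid(z,y)\in Z\}$ is comeager in $O_1$ is comeager in $O_2$. So $\{y_{\alpha_j}\mid y\in Y\}$ is dense in a disc. Using Lemma~\ref{lem:lagrange}, choose for each $d$ points $y^{d,0},\ldots,y^{d,d}\in Y$ whose $\alpha_j$-coordinates have Lagrange polynomials $\lambda_{d,l}$ with $\sum_l\|\lambda_{d,l}\|\leq L^{d+1}$.

Return to $V[r]$. Fact~\ref{fact:cohen}\eqref{co:c} gives $(r|_{E_1},y^{d,l})\in Z$ for all $d$ and $l$. For $i<j$, define $v_i\in X_{[j-1]\smallsetminus\{i\}}$ by
$$v_{i,d}=\sum_{l=0}^d\lambda_{d,l}(a_j)\,U_i(r|_{E_1},y^{d,l})_d.$$
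The family $(y^{d,l})$ lies in $V$, and the only coordinates of $r$ used here are in $\Sigma_{[j-1]}\cap\Sigma_{[j]\smallsetminus\{i\}}=\Sigma_{[j-1]\smallsetminus\{i\}}$. So $v_i$ defines an element of $C^{[j-1]\smallsetminus\{i\}}$. The polynomial $w_d$ has degree at most $d$ in $a_j$, so it equals its Lagrange interpolant. Hence~\eqref{eq:Z} gives
$$\Big\|w_d-\sum_{i<j}v_{i,d}|_{a_i=r_{\alpha_i}}\Big\|\leq\sum_{l=0}^d\|\lambda_{d,l}\|N^{d+1}\leq(LN)^{d+1}.$$
Thus $w$ is a coboundary in $C'$.

Case 2: $k\geq 1$. The function $w$ has at most $\aleph_{k-1}$ values. By Fact~\ref{fact:cohen}\eqref{co:a} and~\eqref{co:b}, there is a set $E\subseteq\kappa$ in $V$ of cardinality $\aleph_{k-1}$ such that all these values lie in $D_{[j]\smallsetminus\{k\}}(\Sigma_{[j]\smallsetminus[k]}\cap E)$. Enlarge $E$ so that it includes $\omega_{k-1}$ and contains $\alpha_{k+1},\ldots,\alpha_j$. Choose $\alpha_k\in\omega_k\smallsetminus E$, and for $J\subseteq[j]\smallsetminus[k]$ set
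$$\widetilde\Sigma_J=\Sigma_J\cap E,\qquad\widetilde\Sigma_{J\cup\{k\}}=\Sigma_J.$$
These sets have the intersection property of Definition~\ref{defn:frame}. Since $\omega_k\subseteq\Sigma_\emptyset$, we have $\alpha_k\in\widetilde\Sigma_{\{k\}}\smallsetminus\widetilde\Sigma_\emptyset$. So, with $\alpha_k,\ldots,\alpha_j$, they form a frame of type $(m,j,k-1)$. Let $\widetilde C$ be its complex.

The terms of $\widetilde C$ with $k\notin I$ form a complex $\widetilde C'\subseteq C'$ that contains $w$. The terms with $k\in I$ form one copy of $C''$, and the map $\widetilde C'\to C''$ substitutes $a_k=r_{\alpha_k}$. By induction on $k$ we have $\HH^{j-1}(\widetilde C)=0$, so the map $\HH^{j-1}(\widetilde C')\to\HH^{j-1}(C'')$ is injective. It kills the class of $w$, because the component of~\eqref{eq:inj} with index $\alpha_k$ does. So $w$ is a coboundary in $\widetilde C'$, and hence in $C'$.
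\end{proof}

\begin{thm}\label{thm:H}
If $j$ is finite and $\aleph_j\leq\kappa$, then $\mathrm H(j)$ holds in $V[r]$.
\end{thm}

\begin{proof}
We may assume that $j\geq 1$. Let $n>j$, and set $m=n-1$. Let $G_d$ be the space of polynomials of degree at most $d$ in each of $a_1,\ldots,a_m$. Then $G=\bigoplus_dG_d$ is the homogeneous coordinate ring of the Segre embedding of $(\mathbb P^1)^m$. It is a domain of dimension $n$, with completion $\prod_dG_d=X_\emptyset$.

Write $G=\bbc[y]/\mathfrak p$, where the variables $y$ map to the $2^m$ monomials in $G_1$. In each degree, monomials map onto monomials. So the image $R$ of $\bbc\{y\}$ in $X_\emptyset$ is the ring of moderate sequences. By faithful flatness of completion, $R\cong\bbc\{y\}/\mathfrak p\bbc\{y\}$. Thus $R$ is an analytic domain of dimension $n$ with $\comp R/R=D_\emptyset$.

Let $C$ be the complex of the frame of type $(m,j,j)$ with $\Sigma_\emptyset=\kappa$. Substitution is a ring homomorphism that preserves moderate sequences, so $C$ is a complex of $R$-modules, with $C^0=\comp R/R$. For $q\geq 1$, the module $C^q$ is a product of modules each of which is annihilated by an element $a_i-r_\alpha\in G_1$, with $i\leq j$ and $\alpha<\omega_j$.

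Choose a subring $A\cong\OO_n$ over which $R$ is module-finite, and an embedding $A^e\to R$ with torsion cokernel. Each $a_i-r_\alpha$ is a non-zero non-unit of $R$, so it divides a non-zero non-unit of $A$. Let $S\subseteq A$ be generated by one such multiple for each pair $(i,\alpha)$ and by one non-zero element that annihilates $R/A^e$. Then $|S|\leq\aleph_j$. Set $F=S^{-1}A$.

Lemma~\ref{lem:loc}\eqref{loc:a} gives $\RHom_A(F,\comp R/R)\simeq\RHom_A(F,C)$. By Proposition~\ref{prop:frames}, this complex has no cohomology in degrees below $j$. By Lemma~\ref{lem:loc}\eqref{loc:a} and~\eqref{loc:b}, it follows that $\Ext^i_A(F,A)^e\cong\Ext^i_A(F,R)=0$ for $i\leq j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main:a}]
By Lemma~\ref{lem:reduce} we may take $R=\OO_n$. Here $\cc=\kappa=\aleph_t$, so Theorem~\ref{thm:H} gives $\mathrm H(j)$ for all finite $j\leq t$. Taking $j=\min\{n-1,t\}$ and using Lemma~\ref{lem:loc}\eqref{loc:c} and~\eqref{loc:e}, we find that $\Ext^i_R(Q,R)=0$ for $i\neq\min\{n,t+1\}$. If $n\leq t$, the remaining module is non-zero by Proposition~\ref{prop:nonzero}\eqref{nz:a}. If $n>t$, it is non-zero by Proposition~\ref{prop:nonzero}\eqref{nz:b}, since $2^{\aleph_{t-1}}=\cc<2^\cc$.
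\end{proof}

\section{Explicit Computations in Degree Two}\label{sec:explicit}

In this section $R=\OO_n$ with $n\geq 2$, and $D=\comp R/R$. An element of $D/fD=\comp R/(R+f\comp R)$ is a formal series on the hypersurface $f=0$, taken modulo convergent ones. The next lemma identifies $\Ext^2_R(Q,R)$ as the obstruction to gluing such elements.

\begin{lem}\label{lem:glue}
The module $\Ext^2_R(Q,R)$ is isomorphic to the cokernel of the natural map $D\to\varprojlim_fD/fD$, where $f$ runs over $R\smallsetminus\{0\}$, directed by divisibility.
\end{lem}

\begin{proof}
The module $D$ is torsion-free, since $\comp R$ is faithfully flat over $R$. So $\Hom_R(f^{-1}R/R,D)=0$, and the connecting map identifies $\Ext^1_R(f^{-1}R/R,D)$ with $D/fD$. By Fact~\ref{fact:lim}\eqref{lim:b}, we have $\Ext^1_R(Q/R,D)\cong\varprojlim_fD/fD$. The sequence $0\to R\to Q\to Q/R\to 0$ shows that the cokernel in question is $\Ext^1_R(Q,D)$. Apply Lemma~\ref{lem:loc}\eqref{loc:b}.
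\end{proof}

Let $\cofN$ be the cofinality of the ideal of Lebesgue null sets. We use Bartoszy\'nski's description of this cardinal; see~\cite[Section 2.3]{BJ} or~\cite[Section 5]{Blass}.

\begin{fact}\label{fact:slalom}
Assume that $\cofN=\aleph_1$, and let $\Omega_1,\Omega_2,\ldots$ be countable sets. Then there are subsets $\varphi_\alpha(N)\subseteq\Omega_N$ with at most $N$ elements, for $\alpha<\omega_1$ and $N\geq 1$, with the following property: for each $(z_N)\in\prod_N\Omega_N$ there is an $\alpha$ such that $z_N\in\varphi_\alpha(N)$ for all large $N$.
\end{fact}

\begin{thm}\label{thm:cofN}
If $\cofN=\aleph_1$, then $\Ext^2_R(Q,R)\neq 0$.
\end{thm}

\begin{proof}
We construct an element of $\varprojlim_fD/fD$ that does not come from $D$. The construction has only $\aleph_1$ steps, so one step may have to handle continuum many hypersurfaces. For this we replace their equations by very close polynomial approximations.

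For $k\geq 1$, let $B_k$ be the set of non-zero $f\in R$ such that
$$\|f\|_{1/k}\leq k,\qquad\deg\ini(f)\leq k,\qquad\|\ini(f)\|\geq 1/k.$$
These sets increase with $k$, and their union is $R\smallsetminus\{0\}$. Discarding the terms of $f\in B_k$ of degree greater than $e$, where $e\geq k$, gives a polynomial in $B_k$ within $k2^{-e}$ of $f$ for the norm $\|\cdot\|_{1/2k}$. For fixed $e$ these polynomials form a bounded subset of a finite dimensional space. So for each $\epsilon>0$, some finite set of polynomials in $B_k$ is $\epsilon$-dense in $B_k$ for $\|\cdot\|_{1/2k}$.

For each $N\geq 1$ there is $\delta_N>0$ such that $\|\ini(p_1\cdots p_m)\|\geq\delta_N$ whenever $0\leq m\leq N^2$ and $p_1,\ldots,p_m\in B_N$. Indeed, initial forms multiply, the forms of norm $1$ and degree at most $N$ make up a compact set, and a product of non-zero forms is non-zero.

We now choose data of \emph{level} $N$ by recursion on $N$, starting with $d_1=1$. Given $d_N$, set $M_N=N^{d_N+N^3}/\delta_N$. For $k=N,N-1,\ldots,1$, in this order, choose a number $b_{N,k}\geq k$ that bounds $\|p\|$ for all $p\in\bigcup_{k<l\leq N}P_{N,l}$. Then set
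$$\epsilon_{N,k}=2^{-N}\big/\big(N^3M_Nb_{N,k}^{N^2}\big),$$
and choose a finite set of polynomials $P_{N,k}\subseteq B_k$ that is $\epsilon_{N,k}$-dense in $B_k$ for $\|\cdot\|_{1/2k}$. Set $P_N=\bigcup_{k\leq N}P_{N,k}$. Considering separately $p\in P_{N,l}$ with $l\leq k$ and with $l>k$, we get
\begin{equation}\label{eq:bound}
\|p\|_{1/2k}\leq b_{N,k}\qquad\text{for all }p\in P_N\text{ and }k\leq N.
\end{equation}
A \emph{word} of level $N$ is a sequence $u=((c_1,p_1),\ldots,(c_m,p_m))$ of length $m\leq N^2$, with $c_i\in\{0,1,\ldots,N\}$ and $p_i\in P_N$. It defines a polynomial
$$\gamma(u)=M_Nx_1^{d_N}\sum_{i=1}^mc_i\,p_1\cdots p_{i-1}.$$
There are finitely many such words. Choose $d_{N+1}$ greater than $d_N+N^3$ and greater than the degrees of all these polynomials. This completes the recursion.

For each non-zero $f\in R$, fix $k$ with $f\in B_k$. Choose $p_N(f)\in P_N$ so that $\|f-p_N(f)\|_{1/2k}\leq\epsilon_{N,k}$ for all $N\geq k$.

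Let $\mathcal W$ be the set of sequences $w=(w_N)_{N\geq 1}$, where $w_N$ is a word of level $N$, such that $\operatorname{length}(w_N)/N^2\to 0$. Set $g(w)=\sum_N\gamma(w_N)\in\comp R$. Write $w\preceq w'$ if $w_N$ is an initial segment of $w'_N$ for all large $N$. Say that $w$ \emph{covers} $f$ if $p_N(f)$ occurs in $w_N$ for all large $N$. In that case every $w'\succeq w$ covers $f$ as well.

Claim 1: If $w$ covers $f$ and $w\preceq w'$, then $g(w')-g(w)\in R+f\comp R$.

Let $k$ be the integer fixed for $f$. For large $N$, each summand of $\gamma(w'_N)-\gamma(w_N)$ has $p_N(f)$ among its factors. So this difference equals $p_N(f)q_N$, where $x_1^{d_N}$ divides $q_N$ and, by~\eqref{eq:bound}, we have $\|q_N\|_{1/2k}\leq N^3M_Nb_{N,k}^{N^2}$. Hence
$$\gamma(w'_N)-\gamma(w_N)=fq_N+s_N,\qquad s_N=(p_N(f)-f)q_N,\qquad\|s_N\|_{1/2k}\leq 2^{-N}.$$
The sums $\sum q_N$ and $\sum s_N$ exist in $\comp R$. The second has finite norm, so it lies in $R$. The finitely many remaining levels contribute a polynomial.

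Claim 2: Every sequence $w^1\preceq w^2\preceq\cdots$ in $\mathcal W$ has an upper bound in $\mathcal W$.

Choose $N_1<N_2<\cdots$ so that, for $N\geq N_l$, the word $w^l_N$ extends $w^1_N,\ldots,w^{l-1}_N$ and has length at most $N^2/l$. Set $w_N=w^l_N$ for $N_l\leq N<N_{l+1}$, and let $w_N$ be empty for $N<N_1$.

Apply Fact~\ref{fact:slalom} with $\Omega_N=P_N$ to get sets $\varphi_\alpha(N)$, and with $\Omega_N=\bbq(\sqrt{-1})[x_1,\ldots,x_n]$ to get sets $\psi_\alpha(N)$. Say that $g\in\comp R$ is \emph{captured at} $\alpha$ if, for all large $N$, there is $q\in\psi_\alpha(N)$ with $\|g_e-q_e\|\leq 1$ for all $e\leq d_N+N^3$. Every $g$ is captured at some $\alpha<\omega_1$.

Claim 3: Let $w\in\mathcal W$ and $\alpha<\omega_1$. There are $w'\succeq w$ in $\mathcal W$ and a non-zero linear form $\ell$ such that:
\begin{enumerate}[\rm(1)]
\item $w'$ covers $\ell$, and it covers each $f$ with $p_N(f)\in\varphi_\alpha(N)$ for all large $N$;
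\item $g(w')-g\notin R+\ell\comp R$ for each $g$ captured at $\alpha$.
\end{enumerate}

Let $\Pi_N$ be the product $p_1\cdots p_m$ of the polynomials in the word $w_N$, and set $h_N=M_Nx_1^{d_N}\ini(\Pi_N)$. This is a form of some degree $e_N$ with $d_N\leq e_N\leq d_N+N^3$, and $\|h_N\|\geq N^{e_N}$. So $\sum_Nh_N$ diverges. By Lemma~\ref{lem:hartogs}\eqref{har:b}, there is $v$ with $\max_i|v_i|=1$ such that the numbers $|h_N(v)|^{1/e_N}$ are unbounded. Since $n\geq 2$, there is a non-zero linear form $\ell$ with $\ell(v)=0$.

Choose $c_N\in\{0,1,\ldots,N\}$ such that
\begin{equation}\label{eq:avoid}
\big|\gamma(w_N)_{e_N}(v)+c_Nh_N(v)-q_{e_N}(v)\big|\geq|h_N(v)|/2\qquad\text{for all }q\in\psi_\alpha(N).
\end{equation}
This is possible because each $q$ excludes at most one of the $N+1$ values. For large $N$, form $w'_N$ by appending to $w_N$ first the pair $(c_N,p_N(\ell))$ and then the pairs $(0,p)$ with $p\in\varphi_\alpha(N)$. For the other $N$, set $w'_N=w_N$. The length grows by at most $N+1$, so $w'\in\mathcal W$, and (1) holds.

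For large $N$ we have $\gamma(w'_N)=\gamma(w_N)+c_NM_Nx_1^{d_N}\Pi_N$. No other level contributes in degree $e_N$, so $g(w')_{e_N}=\gamma(w_N)_{e_N}+c_Nh_N$. If $g$ is captured at $\alpha$, then~\eqref{eq:avoid} gives
$$\big|(g(w')-g)_{e_N}(v)\big|\geq|h_N(v)|/2-1$$
for large $N$. So $g(w')-g$ diverges on the line through $v$. Every element of $R+\ell\comp R$ converges on this line, and (2) follows.

We can now finish the proof. Build an increasing sequence $(w^\alpha)_{\alpha<\omega_1}$ in $\mathcal W$, starting from the empty words. Use Claim~2 at limit ordinals, and use Claim~3 to get $w^{\alpha+1}$ and $\ell_\alpha$ from $w^\alpha$ and $\alpha$. By (1), each non-zero $f$ is covered by some $w^\alpha$. By Claim~1, the class $\xi_f\in D/fD$ of $g(w^\alpha)$ does not depend on the choice of such an $\alpha$. Any two elements are covered by a common $w^\alpha$, so $\xi=(\xi_f)$ lies in $\varprojlim_fD/fD$.

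Suppose that $\xi$ is the image of $g\in\comp R$, and let $g$ be captured at $\alpha$. Since $w^{\alpha+1}$ covers $\ell_\alpha$, we have $g(w^{\alpha+1})-g\in R+\ell_\alpha\comp R$. This contradicts (2). By Lemma~\ref{lem:glue}, we conclude that $\Ext^2_R(Q,R)\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main:b}]
By Lemma~\ref{lem:reduce} we may take $R=\OO_n$ with $n\geq 3$. The countable support product of Sacks forcing has the Sacks property, so in the extension $\cofN=\aleph_1$, while $\cc=\kappa$; see~\cite{Baumgartner,BJ}. Theorem~\ref{thm:cofN} gives $\Ext^2_R(Q,R)\neq 0$. As $\min\{n,t+1\}\geq 3$, Gruson's formula fails.

Assume that $\kappa=\aleph_2$, so that $t=2$. By Theorem~\ref{thm:zfc}(a) and Lemma~\ref{lem:loc}, we have $\Ext^i_R(Q,R)=0$ for $i\notin\{2,3\}$. Since $\cofN=\aleph_1$, Cicho\'n's diagram~\cite{BJ} provides a non-meager set of cardinality $\aleph_1$. So $\mathrm H(1)$ holds by Lemma~\ref{lem:pencil}. Also $2^{\aleph_1}=\cc<2^\cc$, and Proposition~\ref{prop:nonzero}\eqref{nz:b} gives $\Ext^3_R(Q,R)\neq 0$.
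\end{proof}

\begin{disc}
Theorem~\ref{thm:H} makes no assumption on the ground model. Thus, after adding $\aleph_2$ Cohen reals to any model of ZFC, every compatible family in Lemma~\ref{lem:glue} can be glued when $n\geq 3$. For $n=2$, Theorem~\ref{thm:zfc} shows that there are always families that cannot be glued.

Our arguments do not determine $\Ext^2_{\OO_3}(Q,\OO_3)$ under Martin's axiom with $\cc>\aleph_1$.
\end{disc}

\end{document}
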